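\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\SL}{SL}
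\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On Divergent Trajectories of Convex Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple real algebraic $\QQ$-group of $\QQ$-rank $r$, and let $\Gamma$ be an arithmetic lattice. Solan and Tamam proved that a divergent orbit in $G/\Gamma$ of an $r$-dimensional diagonal subgroup always diverges for an obvious, algebraic reason. We prove the same for every closed convex cone of diagonal elements that contains an $r$-dimensional half-space.
We then give a finite test, in terms of roots, for whether a closed convex cone has non-obvious divergent trajectories. It is proved for all cones when $r=\rk_\RR G$ or $r\le2$, and for all cones in general position when $G$ is almost $\QQ$-simple. For trajectories that diverge at a linear rate it holds for all groups and all cones.
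We also disprove a conjecture of Solan and Tamam on the vectors that witness divergence.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bG$ be a connected semisimple $\QQ$-group of $\QQ$-rank $r\ge1$, let $G:=\bG(\RR)$ and $\Gamma:=\bG(\ZZ)$, and let $\pi:G\to G/\Gamma$ be the projection. Fix a maximal $\QQ$-split torus and a maximal $\RR$-split torus containing it, with Lie algebras $\fs\subset\ft$.

Dani \cite{Dani} related divergent trajectories in $G/\Gamma$ to singular linear forms. Some trajectories diverge because they shrink finitely many rational vectors, and Weiss \cite{W1} called these obvious. He conjectured that for a connected subgroup $A\subset\exp\ft$ the dimension decides which kinds of divergence occur. This is now known:
\begin{itemize}
\item No orbit diverges when $\dim A>r$ (Weiss \cite{W2}).
\item Every divergent orbit is obvious when $\dim A=r$ (Solan and Tamam \cite[Theorem 1.3]{ST}, after special cases in \cite{TW,Hattori}).
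\item Non-obvious divergent orbits exist when $0<\dim A<r$ and $\bG$ is almost $\QQ$-simple (Tamam \cite{T2}).
\end{itemize}

Weiss also studied cones in place of subgroups. Here the shape matters as well as the dimension, and much less is known. Extending his results, Tamam \cite[Theorems 1.6, 1.7]{T1} constructed non-obvious trajectories for cones on which two fundamental weights are positive, and classified the cones when $r=\rk_\RR G=2$. Datta and Tamam \cite{DT} considered the cone spanned by the positive roots, and Guan and Wu \cite{GW} estimated the dimension of the set of divergent points for thin cones in product spaces.

In this paper we extend the theorem of Solan and Tamam from subgroups to cones, and determine how far such an extension can go. Statements of \cite{ST} are numbered as in its arXiv version.

\subsection{Divergence}
By a \emph{cone} we mean a non-zero closed convex cone $C\subset\ft$, of any dimension. Subspaces are cones.

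Fix a $\Gamma$-invariant lattice $\fg_\ZZ$ in the rational points of $\fg=\operatorname{Lie}(G)$. For a maximal proper $\QQ$-parabolic subgroup $P$, let $\bp_P\in\bigwedge\fg_\ZZ$ be a primitive vector representing the Lie algebra of its unipotent radical. Let $\varrho$ be the adjoint representation on $\bigwedge\fg$.

\begin{de}[Divergence]
The trajectory $\exp(C)\pi(g)$ \emph{diverges} if the map $a\mapsto\exp(a)\pi(g)$ is proper on $C$. It diverges \emph{at a linear rate} if there is $\delta>0$ such that $\min_P\|\varrho(\exp(a)g)\bp_P\|\le e^{-\delta|a|}$ for all large $a\in C$.
\end{de}

\begin{de}[Obvious divergence]
The trajectory diverges \emph{obviously} if there are finitely many non-zero rational vectors $x_j$, in $\QQ$-representations of $\bG$, such that every sequence $a_n\to\infty$ in $C$ has a subsequence along which $\exp(a_n)gx_j\to0$ for some $j$.
\end{de}

Our first result needs only half of the subgroup in \cite[Theorem 1.3]{ST}.

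\begin{thm}\label{thm: half}
Assume that $C$ contains a closed half-space of an $r$-dimensional subspace of $\ft$. Then every divergent trajectory $\exp(C)\pi(g)$ diverges obviously. More precisely, there are $Q_1,\dots,Q_N$ and $b>0$ with
\begin{equation}\label{eq: obvious}
\min_{j\le N}\|\varrho(\exp(a)g)\bp_{Q_j}\|\le be^{-\delta|a|}\qquad\text{for all }a\in C,
\end{equation}
where $N$ depends only on $\bG$, and $\delta>0$ only on $\bG$ and $C$.
\end{thm}

\subsection{Classification of cones}
Identify $\ft$ with its dual by the Killing form. Let $\Phi\subset\fs$ be the set of $\QQ$-roots, $W$ the real Weyl group, and $p:\ft\to\fs$ the orthogonal projection. For $w\in W$ put $p_w:=p\circ w^{-1}$. Write $\cone(X)$ for the set of non-negative combinations of $X$, and $\ri C$ for the relative interior of $C$.

\begin{de}\label{def: wide}
A cone $C$ is \emph{wide} if every $w\in W$ with $C\cap\ker p_w=\{0\}$ satisfies
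\[
p_w(C)\cap\cone\big(\Phi\setminus p_w(C)\big)=\{0\}.
\]
It is \emph{in general position} if each of the finitely many equations
\begin{equation}\label{eq: equations}
p_w(a)=\alpha,\qquad w\in W,\quad\alpha\in\Phi\cup\{0\},
\end{equation}
that has a non-zero solution in $C$ has one in $\ri C$.
\end{de}

Every subspace is in general position. So are all but finitely many members of any family of cones with $C_s\setminus\{0\}\subset\ri C_{s'}$ for $s<s'$.

\begin{thm}\label{thm: classification}
Assume that one of the following holds:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\bG$ is almost $\QQ$-simple and $C$ is in general position;
\item $\rk_\QQ G=\rk_\RR G$;
\item $\rk_\QQ G\le2$.
\end{enumerate}
Then all divergent trajectories of $\exp(C)$ are obvious if and only if $C$ is wide.
\end{thm}

For instance, a cone has a non-obvious divergent trajectory in $\SL_n(\RR)/\SL_n(\ZZ)$ exactly when one of its non-zero elements is a positive combination of roots $e_i-e_j$ lying outside it. For divergence at a linear rate no assumption is needed.

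\begin{thm}\label{thm: linear}
For every $\bG$ and every cone $C$, all trajectories of $\exp(C)$ that diverge at a linear rate are obvious if and only if $C$ is wide.
\end{thm}

In both theorems obviousness is obtained in the form \eqref{eq: obvious}. In the next examples $\alpha_i$ are the simple $\QQ$-roots and $\chi_i$ the fundamental weights.

\begin{ex}[Theorem \ref{thm: half} is sharp]
Let $r\ge3$ and $t>0$. Let $C\subset\fs$ be the wedge on which $\chi_3+t(2\chi_1-\chi_2)$ and $\chi_3+t(2\chi_2-\chi_1)$ are non-negative. It contains a positive combination of $\alpha_1$ and $\alpha_2$, but neither of them. Hence it has non-obvious divergent trajectories, although its angle tends to $180^\circ$ as $t\to0$.
\end{ex}

\begin{ex}[The role of $W$]
The cone spanned by the positive $\QQ$-roots is wide when $\fs=\ft$. This agrees with \cite[Theorem 1.16]{DT}. That statement does not extend to all groups. For $\SL_3$ over a totally real cubic field and $w=(1,s_{\alpha_1},s_{\alpha_2})$ we have $p_w(\alpha_1)=p_w(\alpha_2)=(\alpha_1+\alpha_2)/3$, so the cone is not wide.
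\end{ex}

\subsection{Two conjectures of Solan and Tamam}
The quantitative conjecture \cite[Conjecture 1.13]{ST} asks for finitely many witnesses for an orbit that eventually leaves a large compact set. Its authors expected it to be provable for subgroups with good restrictions. These satisfy the hypothesis below, which by \cite{ZZ} is equivalent to the existence of a compact set meeting every orbit.

\begin{cor}\label{cor: gap}
Let $\fa\subset\ft$ be a subspace with $p_w(\fa)=\fs$ for all $w\in W$. There is a compact set $X_0\subset G/\Gamma$ such that $\exp(\fa)\pi(g)$ diverges obviously whenever $\{a\in\fa:\exp(a)\pi(g)\in X_0\}$ is bounded.
\end{cor}

The second conjecture \cite[Conjecture 1.14]{ST} states that when $\dim A=r$, the witnesses can be taken to be the vectors $\bp_P$ of the parabolic subgroups containing one maximal $\QQ$-split torus. It is false.

\begin{ex}\label{ex: apartment}
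For $\SL_3$ over $\QQ(\sqrt2)$, which has $\QQ$-rank two, there is a divergent orbit of a two-dimensional diagonal subgroup with no such set of witnesses. It is described in \S\ref{sec: example}.
\end{ex}

\subsection{Further research}
We do not prove Theorem \ref{thm: classification} without any assumption. By Theorem \ref{thm: linear}, what is missing is the following.

\begin{conj}
Every divergent trajectory of a wide cone diverges at a linear rate.
\end{conj}

This remains open only when $3\le r<\rk_\RR G$ and either $C$ is not in general position or $\bG$ is not almost $\QQ$-simple.

\subsection{Overview of the paper}
As in \cite{W2,ST}, we cover the cone by the regions in which the various vectors $\bp_P$ are short, and we use the bounded Bruhat decomposition of \cite{ST}. This is set up in \S\ref{sec: criterion}. The other ingredients are as follows.
\begin{itemize}
\item \textbf{Fixed points:} In place of the covering theorem of \cite{ST}, we label each $\bp_P$ by a weight and apply Browder's fixed point theorem. This finds vectors that stay short for a long time (\S\S\ref{sec: half}--\ref{sec: wide}).
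\item \textbf{Counting:} Compatible labels can be found only for boundedly many vectors at once. In \S\ref{sec: linear} we penalize vectors of large height, so that boundedly many suffice when the rate is linear.
\item \textbf{Convexity:} In \S\ref{sec: rate} we rule out slower rates in case (a), by building a path along which bounded errors do not accumulate.
\item \textbf{Khintchine's scheme:} Non-obvious trajectories are constructed in \S\ref{sec: construction}.
\end{itemize}
Theorems \ref{thm: classification} and \ref{thm: linear} are deduced in \S\ref{sec: proofs}.

\section{A compactness criterion}\label{sec: criterion}

We use standard facts from \cite{Borel,BT} and the language of the rational Tits building \cite{AB}. A \emph{vertex} is a maximal proper $\QQ$-parabolic subgroup. A \emph{simplex} is a set of vertices containing a common minimal $\QQ$-parabolic subgroup, and a \emph{chamber} is a simplex with $r$ vertices. We write $qP$ for the conjugate of $P$ by $q$.

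Let $W_\QQ$ be the Weyl group of $\Phi$. Let $P_0$ be the minimal $\QQ$-parabolic subgroup defined by the \emph{negative} roots, and $\tau_0=\{P_1,\dots,P_r\}$ its chamber. Conjugates of $P_i$ have \emph{type} $i$. Define $\sigma\in\fs$ by $\ip{\alpha_j}{\sigma}=1$ for all $j$, and rescale the fundamental weights $\chi_i\in\fs$ so that $\ip{\chi_i}{\sigma}=1$. The $\QQ$-characters of $P_0$ vanish on $\ker p$. So there are $n_i>0$ such that $\ft$ acts on $\bp_{yP_i}$ with weight $-n_iy\chi_i$, for all $y\in W_\QQ$.

Use a norm on $\bigwedge\fg$ that is the maximum of norms on the $\ft$-weight components. For $h\in G$ and $P$ of type $i$, put
\[
f_P(h):=-\frac1{n_i}\log\|\varrho(h)\bp_P\|,\qquad D(h):=\max_Pf_P(h).
\]
On a compact subset of $G$, only finitely many $f_P$ exceed any given number. The compactness criterion of Tomanov and Weiss \cite{TW}, in the form of \cite[Propositions 3.2 and 3.7]{ST}, says that \emph{$\pi(h_n)$ leaves every compact set if and only if $D(h_n)\to\infty$.}

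Once $g$ is fixed, we write $f_P(a)$ and $D(a)$ for the values at $\exp(a)g$. Then
\begin{equation}\label{eq: min}
f_P(a)=\min_{\lambda\in\Psi_P}\big(\ip\lambda a+d_{P,\lambda}\big),\qquad a\in\ft.
\end{equation}
Here $\Psi_P\subset\conv(W\chi_i)$, and all the $\Psi_P$ lie in a finite set $\Psi\subset\ft$ depending only on $\bG$. Thus $f_P$ is concave and $L$-Lipschitz, where $L:=\max_{\lambda\in\Psi}|\lambda|$. We call $\lambda\in\Psi_P$ \emph{$K$-close at $x$} if $\ip\lambda x+d_{P,\lambda}\le f_P(x)+K$. In that case
\begin{equation}\label{eq: close}
f_P(a)\le f_P(x)+\ip\lambda{a-x}+K\qquad\text{for all }a\in\ft.
\end{equation}

The following is \cite[Corollary 2.2]{ST} in this notation.

\begin{lem}\label{lem: bruhat}
There is $\kappa\ge1$, independent of $g$, with the following property. For every simplex $\tau$ and $x\in\ft$ there is $w\in W$ such that for each $P\in\tau$, of type $i$, the weight $w\chi_i$ lies in $\Psi_P$ and is $\kappa$-close at $x$.
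\end{lem}

The next two statements are forms of the convexity behind Harder--Narasimhan filtrations; compare \cite{Grayson}. For a chamber $\tau$ define $H_\tau:G\to\fs$ by $\ip{\chi_i}{H_\tau}=f_P$, where $P\in\tau$ has type $i$. We enlarge $\kappa$ if necessary.

\begin{lem}\label{lem: retraction}
Let $q\in\bG(\QQ)$, $b\in P_0(\QQ)$, $y\in W_\QQ$, and put $\tau=q\tau_0$ and $Q=qbyP_i$. Then $f_Q\le\ip{y\chi_i}{H_\tau}+\kappa$ on $G$. In particular, $D\le L|H_\tau|+\kappa$ for every chamber $\tau$.
\end{lem}

\begin{proof}
The set $\Gamma\backslash\bG(\QQ)/P_0(\QQ)$ is finite. We have $f_{\gamma P}(h)=f_P(h\gamma)$ for $\gamma\in\Gamma$, and $f_{q_0P}(h)=f_P(hq_0)+O(1)$ for fixed $q_0\in\bG(\QQ)$. So we may assume $q=1$. As $G/P_0$ is compact, it suffices to consider $h\in P_0$.

In the span of $\varrho(G)\bp_{P_i}$, the $\fs$-weight space of $\bp:=\bp_{yP_i}$ is a rational line. Let $\ell$ be the coordinate along it, with $\ell(\bp)=1$. Then $\theta(h):=\ell(\varrho(h)\bp)$ is a $\QQ$-character of $P_0$. Since $\bp_Q$ is a multiple of $\varrho(b)\bp$, we get $\ell(\varrho(h)\bp_Q)=\theta(h)\ell(\bp_Q)$, and $\ell(\bp_Q)$ is a non-zero rational number with bounded denominator. Choose $H\in\fs$ such that each $\QQ$-character of $P_0$ has the same absolute value at $h$ and at $\exp H$. Then $f_Q(h)\le\ip{y\chi_i}H+O(1)$, and $H=H_{\tau_0}(h)+O(1)$.

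By the Bruhat decomposition every vertex has the form $qbyP_i$, which gives the last assertion.
\end{proof}

An \emph{average} is a family of numbers $\bar f_P=uf_P(a)+(1-u)f_P(0)$, with $a\in\ft$ and $u\in[0,1]$. Its \emph{depth} is $\bar D:=\max_P\bar f_P$.

\begin{cor}\label{cor: simplex}
There are $\eps\in(0,\frac14)$ and $D_0>0$, independent of $g$, such that for any average with $\bar D\ge D_0$, the vertices with $\bar f_P\ge(1-2\eps)\bar D$ form a simplex.
\end{cor}

\begin{proof}
Choose $\eps$ so that $\ip{y\chi_i}\sigma\le1-5\eps$ whenever $y\in W_\QQ$ and $y\chi_i\ne\chi_i$. Let $Q,Q'$ be two of these vertices. They lie in a common apartment, so $Q=qyP_i$ and $Q'=qy'P_j$. Changing $q$, we may assume that $\nu:=y\chi_i+y'\chi_j=\sum m_k\chi_k$ with all $m_k\ge0$. Lemma \ref{lem: retraction} gives
\[
(2-4\eps)\bar D\le\bar f_Q+\bar f_{Q'}\le\sum_km_k\bar f_{qP_k}+2\kappa\le\ip\nu\sigma\bar D+2\kappa.
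\]
If $\bar D>2\kappa/\eps$, this forces $y\chi_i=\chi_i$ and $y'\chi_j=\chi_j$, that is, $Q,Q'\in q\tau_0$. In a building, pairwise adjacent vertices form a simplex.
\end{proof}

A vertex is \emph{active} for an average if $\bar f_P>(1-\eps)\bar D$. When $u=1$ we say that it is active at $a$. It is \emph{recurrent} if it is active at an unbounded set of points of $C$.

\begin{lem}\label{lem: recurrent}
A divergent trajectory has finitely many recurrent vertices.
\end{lem}

\begin{proof}
Let $P$ be recurrent, and let $Q$ have the same type, with $\Psi_Q=\Psi_P$. Then $f_P-f_Q$ is bounded on $\ft$. Applying Corollary \ref{cor: simplex} at a far point where $P$ is active, we see that $\{P,Q\}$ is a simplex. Hence $P=Q$.
\end{proof}

Call $v\in\ft$ \emph{unstable} if there is a vertex $P$ with $\ip\lambda v>0$ for all $\lambda\in\Psi_P$.

\begin{lem}\label{lem: unstable}
If every $v\in C\setminus\{0\}$ is unstable, then \eqref{eq: obvious} holds, with $N$ and $\delta$ as in Theorem \ref{thm: half}.
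\end{lem}

\begin{proof}
Choose one vertex $Q_j$ for each subset of $\Psi$ that occurs as some $\Psi_P$. The function $\max_j\min_{\lambda\in\Psi_{Q_j}}\ip\lambda a$ is continuous, homogeneous, and positive on $C\setminus\{0\}$. It belongs to a finite list independent of $g$, and it differs from $\max_jf_{Q_j}(a)$ by a bounded amount.
\end{proof}

\section{Proof of Theorem \ref{thm: half}}\label{sec: half}

We use the following form of Browder's theorem.

\begin{thm}[\cite{Browder}]\label{thm: browder}
Let $B\subset\ft$ be non-empty, compact and convex, and let $\zeta:[t_0,t_1]\times B\to\ft$ be continuous. The set of $(t,x)$ such that $\ip{\zeta(t,x)}{x'-x}\ge0$ for all $x'\in B$ has a connected subset that meets both $\{t=t_0\}$ and $\{t=t_1\}$.
\end{thm}

Browder's statement concerns the fixed points of a continuous family of maps $B\to B$. Here $x$ is sent to the point of $B$ nearest to $x-\zeta(t,x)$.

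\begin{proof}[Proof of Theorem \ref{thm: half}]
By Lemma \ref{lem: unstable}, it suffices to show that a given $v\in C\setminus\{0\}$ is unstable. Let $\fh$ be the boundary of the half-space. If $v\notin\fh$, then $\fh+\RR_{\ge0}v\subset C$ is also an $r$-dimensional half-space. So we may assume that $C=\fh+\RR_{\ge0}e$, where $e$ is a unit vector orthogonal to $\fh$. Put $\fa:=\fh+\RR e$.

Choose a label $\lambda_P\in\Psi_P$ for every vertex. If $P$ is recurrent, let $\lambda_P$ minimize $\ip\lambda v$. Otherwise let $\lambda_P$ be $0$-close at $0$, so that $d_{P,\lambda_P}\le D(0)$. By Lemma \ref{lem: recurrent}, $f_P(a)\le\ip{\lambda_P}a+O(1)$ uniformly in $P$. Hence there is $t_0$ such that for $a\in C$ with $|a|\ge t_0$ we have $D(a)\ge D_0$, and $\ip{\lambda_P}a>0$ for all $P$ active at $a$. Let $\bar\lambda$ denote the orthogonal projection of $\lambda$ to $\fa$, and set
\[
\zeta(a):=\sum_P\big(f_P(a)-(1-\eps)D(a)\big)_+\,\bar\lambda_P.
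\]
This map is continuous, and $\ip{\zeta(a)}a>0$ for these $a$.

Fix $t_1>t_0$. Let $B$ be the unit ball of $\fh$, and put $a(t,x):=t(x+\sqrt{1-|x|^2}\,e)$ on $[t_0,t_1]\times B$. For $\nu\in\fa$ near $e$, let $\Pi_\nu:\fa\to\fh$ be the projection along $\nu$. When $\nu=e$ we have
\[
\zeta(a(t,x))\notin\RR_{\le0}\nu,\qquad\text{and}\qquad\ip{\Pi_\nu\zeta(a(t,x))}x>0\ \text{ if }|x|=1.
\]
By compactness the same holds for all $\nu$ close enough to $e$. Since $\ip ev\ge0$, we can choose such a $\nu$ with $\ip\nu v>0$ which is not in the span of any $r-1$ of the vectors $\bar\lambda$, $\lambda\in\Psi$.

Apply Theorem \ref{thm: browder} to $\Pi_\nu\zeta(a(t,x))$. On the resulting connected set $|x|<1$, so $\Pi_\nu\zeta=0$, and therefore $\zeta\in\RR_{>0}\nu$. By the choice of $\nu$, the active simplex at each of its points is a chamber. Being active is an open condition, so this chamber is constant. It has a vertex $P$ with $\ip{\lambda_P}v>0$.

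This $P$ is active at points of norms $t_0$ and $t_1$. Only finitely many vertices are active at points of norm $t_0$, so the same $P$ occurs for arbitrarily large $t_1$. It is then recurrent, and by the choice of its label $v$ is unstable.
\end{proof}

\section{Wide cones}\label{sec: wide}

A family of vectors \emph{covers} $X\subset\ft$ if each non-zero $a\in X$ has positive inner product with one of them. Wideness is used through the next lemma.

\begin{lem}\label{lem: smallest}
Let $C$ be wide, $w\in W$ and $I\subset\{1,\dots,r\}$. Then $(w\chi_i)_{i\in I}$ covers $C$ if and only if $C\cap\ker p_w=\{0\}$, no $-\alpha_j$ lies in $p_w(C)$, and $I\supset\{j:\alpha_j\in p_w(C)\}$. In particular, if there is such a set $I$, then there is a smallest one.
\end{lem}

\begin{proof}
We have $\ip{w\chi_i}a=\ip{\chi_i}{p_w(a)}$. The set of points of $\fs$ at which all $\chi_i$, $i\in I$, are non-positive is generated by all the $-\alpha_j$ and by the $\alpha_j$ with $j\notin I$. So the conditions are necessary. If they hold, this set lies in $\cone(\Phi\setminus p_w(C))$, and so it meets $p_w(C)$ only in $0$.
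\end{proof}

A cone is \emph{pointed} if it contains no line. It then has a compact convex cross-section $\Sigma$, which we take inside the unit ball.

\begin{lem}\label{lem: reduction}
Let $C$ be wide and $v\in C\setminus\{0\}$.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item There is a pointed wide cone $C_1\subset C$ containing $v$.
\item If $C$ is in general position, there is a pointed wide cone $C_1\subset\{0\}\cup\ri C$ such that every family $(w\chi_i)_{i\in I}$ which covers $C_1$ also covers $\{v\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The definition of wideness makes sense for convex cones that are not closed. It passes to any subcone in which the same equations \eqref{eq: equations} have non-zero solutions.

(1) Let $\fl$ be the largest subspace in $C$. Order it lexicographically, with $v>0$ if $v\in\fl$. The convex cone $C':=(C\setminus\fl)\cup\fl_{\ge0}$ contains $v$ and contains no line. We check that it is wide. Suppose $C'\cap\ker p_w=\{0\}$, so that also $C\cap\ker p_w=\{0\}$. Let $a\in C'$ satisfy $p_w(a)\in\cone(\Phi\setminus p_w(C'))$. A root outside $p_w(C')$ lies outside $p_w(C)$ or in $p_w(\fl_{<0})$. Hence $p_w(a+l)\in\cone(\Phi\setminus p_w(C))$ for some $l\in\fl_{\ge0}$. As $C$ is wide, $a+l=0$, and so $a=0$. Now let $C_1$ be generated by $v$ and by one non-zero solution in $C'$ of each equation \eqref{eq: equations} that has one.

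(2) If $C$ is a subspace, use (1). Otherwise $0\notin\ri C$. Let $C_1$ be generated by a vector of $\ri C$ and by one solution in $\ri C$ of each equation that has one. It is pointed and wide. By Lemma \ref{lem: smallest}, the same families $(w\chi_i)_{i\in I}$ cover $C_1$ and $C$.
\end{proof}

The next lemma is a parametric version of the Gale--Nikaido--Debreu argument \cite{Debreu}.

\begin{lem}\label{lem: persistence}
Let $C$ be pointed, with cross-section $\Sigma$. Consider a continuous family of averages of depth at least $D_0$, indexed by $z=(t,\theta)\in[t_0,t_1]\times\Sigma$, and let $\tau(z)$ be the active simplex. Suppose that the vertices of these simplices carry labels $\lambda_P\in\ft$ such that for all $z=(t,\theta)$:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\ip{\lambda_P}\theta>0$ for all $P\in\tau(z)$;
\item if the labels of $\tau(z)$ cover $C$, then $\tau(z)$ has a smallest subset whose labels cover $C$.
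\end{enumerate}
Then there is a simplex whose labels cover $C$ and which is contained both in some $\tau(t_0,\theta_0)$ and in some $\tau(t_1,\theta_1)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm: browder} to $\zeta:=\sum_P(\bar f_P-(1-\eps)\bar D)_+\lambda_P$, and let $Z$ be the connected set. For $z=(t,\theta)\in Z$ and all $\theta'\in\Sigma$ we have $\ip{\zeta(z)}{\theta'}\ge\ip{\zeta(z)}\theta>0$. So the labels of $\tau(z)$ cover $C$. Let $F(z)$ be the subset given by (ii). For $z'\in Z$ near $z$ we have $\tau(z')\supset\tau(z)$, and hence $F(z')=F(z)$. Thus $F$ is constant on $Z$.
\end{proof}

Condition (ii) can be arranged for boundedly many vertices at a time.

\begin{lem}\label{lem: generic}
For each $M$ there is $R(M)$ with the following property. Given at most $M$ vertices and $x_0\in\ft$, there are a point $x$ with $|x-x_0|\le R(M)$ and labels $\lambda_P$ which are $0$-close at $x$, such that the labels of every simplex formed by these vertices have the form $(w\chi_i)_{i\in I}$, where $I$ is its set of types.
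\end{lem}

\begin{proof}
Take a line through $x_0$, in a fixed direction on which the elements of $\Psi$ take distinct values. Two terms of \eqref{eq: min} differ by at most $\kappa$ only on a segment of this line of bounded length. Choose $x$ outside these at most $M|\Psi|^2$ segments. Each given vertex then has exactly one $\kappa$-close weight at $x$, and Lemma \ref{lem: bruhat} applies.
\end{proof}

\section{Divergence at a linear rate}\label{sec: linear}

This section is devoted to the following proposition.

\begin{prop}\label{prop: linear}
Let $C$ be pointed and wide, and let $\exp(C)\pi(g)$ diverge at a linear rate. Let $v\in\ft\setminus\{0\}$ be such that every family $(w\chi_i)_{i\in I}$ which covers $C$ covers $\{v\}$. Then $v$ is unstable.
\end{prop}

Subtracting one constant from all the $f_P$ affects only $\kappa$ and $D_0$. So in this section we assume that $h_P:=-f_P(0)\ge0$ for all $P$. For $0<s\le t$ and $\theta\in\Sigma$ define
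\[
\psi_P(s,t,\theta):=\frac{f_P(t\theta)-f_P(0)}t-\frac{h_P}s,\qquad m(s,t):=\min_{\theta\in\Sigma}\max_P\psi_P(s,t,\theta).
\]
The numbers $s\psi_P=\frac stf_P(t\theta)+(1-\frac st)f_P(0)$ form an average, so we may speak of the vertices active at $(s,t,\theta)$. The function $\psi_P$ is $L$-Lipschitz in $\theta$ and non-decreasing in $s$. It is non-increasing in $t$, by concavity. Moreover,
\begin{equation}\label{eq: psi}
\psi_P(s,t,\theta)\le\psi_P(t,t,\theta)=\frac{f_P(t\theta)}t,\qquad\psi_P(s,t,\theta)\le L-\frac{h_P}s.
\end{equation}

Choose $\delta>0$ so small that $m(t,t)\ge2\delta$ for all large $t$, and that every subset $\Psi'\subset\Psi$ covering $C$ satisfies $\max_{\lambda\in\Psi'}\ip\lambda\theta\ge3\delta$ for all $\theta\in\Sigma$.

Suppose that $m(s,t)\ge\delta$, that $P$ is active at $(s,t,\theta)$, and that $\lambda_P$ is $0$-close at $x$. By \eqref{eq: psi} we have $f_P(t\theta)\ge\delta t/2$, while $f_P(x)\le L|x|$. So \eqref{eq: psi} and \eqref{eq: close} give
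\begin{equation}\label{eq: positivity}
h_P\le Ls,\qquad\ip{\lambda_P}\theta\ge\frac\delta2-\frac{2L|x|}t.
\end{equation}

\begin{claim}\label{claim: bounded height}
There are arbitrarily large $s$ such that $m(s,t)>\delta$ for all $t\ge s$.
\end{claim}

\begin{proof}[Proof of Proposition \ref{prop: linear} assuming Claim \ref{claim: bounded height}]
Fix such an $s\ge D_0/\delta$. By \eqref{eq: positivity}, the vertices active at the points $(s,t,\theta)$ lie in a finite set independent of $t$. Label this set by Lemma \ref{lem: generic}, taking for $x_0$ a multiple of $v$ so large that each $\lambda_P$ minimizes $\ip\lambda v$ on $\Psi_P$. For large $t$, condition (i) of Lemma \ref{lem: persistence} holds by \eqref{eq: positivity}, and (ii) holds by Lemma \ref{lem: smallest}. We obtain a simplex whose labels cover $C$, and hence cover $\{v\}$. One of its vertices shows that $v$ is unstable.
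\end{proof}

\begin{proof}[Proof of Claim \ref{claim: bounded height}]
Suppose not. Fix a large $t_0$, and let $t_{j+1}$ be the least $t>t_j$ with $m(t_j,t)=\delta$. The constants $J,N,n,R$ below do not depend on $t_0$.

As $f_P$ is $L$-Lipschitz, $m(s,t)\ge m(s,s)-2L(1-s/t)$. Hence $t_{j+1}\ge(1+\frac\delta{2L})t_j$, and there is $J$ with $t_{j+J}\ge10Lt_j/\delta$ for all $j$. Consider the staircase
\[
(t_0,t_0)\to(t_0,t_1)\to(t_1,t_1)\to(t_1,t_2)\to\cdots
\]
in the $(s,t)$-plane. On it $m\ge\delta$.

\emph{Step 1: at most $N$ vertices are active on the product of any one edge with $\Sigma$.}
Put $\eta:=\eps\delta/3$ and $\psi:=\max_P\psi_P$. Cover $\Sigma$ by boundedly many balls of radius $\eta/L$ with centers in $\Sigma$, and fix one of them, with center $\theta_*$. Along the edge all the $\psi_P(\cdot,\theta_*)$ are monotone in the same direction, and $\delta\le\psi\le L$. Cut the edge into at most $L/\eta+1$ segments on which $\psi(\cdot,\theta_*)$ varies by at most $\eta$. Fix a segment, and let $z_*$ consist of the endpoint where the $\psi_P$ are largest together with $\theta_*$. If $P$ is active at a point $z$ of the product of the segment and the ball, then
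\[
\psi_P(z_*)\ge\psi_P(z)-\eta\ge(1-\eps)\big(\psi(z_*)-2\eta\big)-\eta\ge(1-2\eps)\psi(z_*).
\]
By Corollary \ref{cor: simplex} there are at most $r$ such $P$. This gives the bound $N$.

\emph{Step 2: more than $N$ vertices are active at one corner.}
Put $n:=(N+1)(2J+1)$. At most $2nN$ vertices are active on the staircase up to $(t_n,t_n)$. Let $R:=R(2nN)$, and assume $t_0\ge R$ and $\delta t_0\ge2LR$.

Fix $j\le N(2J+1)$, and let $\theta_j$ attain the minimum in $m(t_j,t_{j+1})=\delta$. Label these vertices by Lemma \ref{lem: generic} with $x_0=t_{j+1}\theta_j$, so that $|x|\le2t_{j+1}$. By \eqref{eq: positivity} and Lemma \ref{lem: smallest}, Lemma \ref{lem: persistence} applies to the part of the staircase from $(t_{j+J+1},t_{j+J+1})$ to $(t_n,t_n)$. We obtain a vertex $Q=Q_j$, active at both ends of this part, with $\ip{\lambda_Q}{\theta_j}\ge3\delta$. By \eqref{eq: close} with $a=0$,
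\[
f_Q(t_{j+1}\theta_j)-f_Q(0)\ge\ip{\lambda_Q}x-LR\ge3\delta t_{j+1}-2LR\ge2\delta t_{j+1}.
\]
But $\psi_Q(t_j,t_{j+1},\theta_j)\le\delta$. Together with \eqref{eq: positivity}, this yields
\[
\delta t_j\le h_{Q_j}\le Lt_{j+J+1}<\delta t_{j+2J+1}.
\]
So the $N+1$ vertices $Q_j$, for $j=0,\,2J+1,\dots,\,N(2J+1)$, are distinct. Each is active at $(t_n,t_n,\theta)$ for some $\theta$, contradicting Step 1.
\end{proof}

\section{The rate of divergence}\label{sec: rate}

The main result of this section is the following.

\begin{prop}\label{prop: rate}
Let $\bG$ be almost $\QQ$-simple, let $\exp(C)\pi(g)$ diverge, and let $C_1\subset\{0\}\cup\ri C$ be a pointed wide cone. Then $\exp(C_1)\pi(g)$ diverges at a linear rate.
\end{prop}

Let $\fa\subset\ft$ be a subspace. If the element $w$ of Lemma \ref{lem: bruhat} satisfies $p_w(\fa)=\fs$, a bounded step in $\fa$ decreases $D$, as in the argument of Margulis, Tomanov and Weiss \cite{TW}. Otherwise we would like to move along $\ker p_w$. Such a step may increase $D$ by $\kappa$, and these errors add up. We avoid them by changing the shape of the sublevel sets of $D$.

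\begin{lem}\label{lem: step}
There are constants $K,\Delta\ge1$ and sets $\Omega_R\subset\fa$ with
\[
\{a\in\fa:D(a)\le R-\Delta\}\subset\Omega_R\subset\{a\in\fa:D(a)\le R\}
\]
that have the following property. For every $K'$ there is $R_0\ge1$ such that for all $R\ge R_0$ and $x\in\Omega_R$ there are $w\in W$ and $x'\in\fa$, with $|x'-x|\le K$, for which:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $x'+u\in\Omega_R$ for all $u\in\fa\cap\ker p_w$ with $|u|\le K'$;
\item if $p_w(\fa)=\fs$, then $\Omega_{R-1}$ has a point within distance $K$ of $x$.
\end{enumerate}
The constants do not depend on $g$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop: rate} assuming Lemma \ref{lem: step}]
Let $\fa$ be the span of $C$. We first show that for each $w$, either $p_w(\fa)=\fs$ or $C_1\cap\ker p_w\ne\{0\}$. Suppose $p_w(\fa)\ne\fs$. The span of $\Phi\setminus p_w(\fa)$ is non-zero and is preserved by the reflection in every root. As $\Phi$ is irreducible \cite{BT}, this span is $\fs$. So $\cone(\Phi\setminus p_w(C_1))=\fs$, and wideness forces $C_1\cap\ker p_w\ne\{0\}$.

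Choose a unit vector $\nu$ and $c>0$ such that for every $u\in C_1$ we have $\ip\nu u\ge2c|u|$, and the ball in $\fa$ of radius $c|u|$ about $u$ lies in $C$. Apply Lemma \ref{lem: step} with $K'=K/c$. From any $x\in\Omega_R$ with $R\ge R_0$ we can then take one of two steps. If $p_w(\fa)=\fs$, we move by at most $K$ into $\Omega_{R-1}$. Otherwise we move to $x'+u\in\Omega_R$, where $u\in C_1\cap\ker p_w$ and $|u|=K'$. A step of the second kind is a vector of $C$, and it increases $\ip\nu\cdot$ by at least $K$.

Let $b\in C_1$ and $R:=D(b)+\Delta$, and suppose $KR\le c|b|$. Start at $b\in\Omega_R$ and take steps as long as possible. The steps of the first kind have total length at most $c|b|$. So the path stays in $C\cap\{\ip\nu\cdot\ge c|b|\}$, and $D\le R$ along it. By divergence there are finitely many steps of the second kind. Thus the path ends at a point of $C$ of norm at least $c|b|$ where $D\le R_0$. This is impossible for large $|b|$. Hence $K(D(b)+\Delta)>c|b|$ for all large $b\in C_1$.
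\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: gap} assuming Lemma \ref{lem: step}]
Take $K'=0$ and $X_0:=\pi(\{h:D(h)\le R_0\})$. By repeated use of (2), every $b\in\fa$ lies within distance $K(D(b)+\Delta)_+$ of a point $a$ with $\exp(a)\pi(g)\in X_0$. If these points form a bounded set, the orbit diverges, and Theorem \ref{thm: half} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: step}]
Finitely many subspaces $E\subset\fa$ are cut out by subsets of $\Psi$. Choose $c>0$ such that whenever $\lambda,\lambda'\in\Psi$ differ as functionals on such an $E$, some unit vector $y\in E$ has $\ip{\lambda-\lambda'}y\ge c$. Put
\[
B:=\frac{2L}c+1,\qquad K_j:=4r\kappa(2B)^{r-j},\qquad\beta:=\frac1{64rB},\qquad\eta:=\frac1{8rB^2K_1}.
\]
Let $z_P(a):=e^{\eta(f_P(a)-R)}$. Define $\Omega_R$ as the set of $a\in\fa$ such that
\begin{equation}\label{eq: Omega}
\sum_{P\in T}z_P(a)+\beta^{|T|}\le1\qquad\text{for every set $T$ of at most $r$ vertices.}
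\end{equation}
The two inclusions hold with $\Delta=\eta^{-1}\log(2r)$.

Let $x\in\Omega_R$ with $R$ large. By Corollary \ref{cor: simplex}, the vertices with $f_P(x)\ge(1-\eps)R$ lie in a chamber. Within a bounded distance of $x$, any other vertex satisfies $f_P\le R-\Delta-1$ and $z_P\le\beta^r$. Removing it from $T$ does not decrease the left side of \eqref{eq: Omega}. So we may ignore these other vertices. Denote the functions of the chamber by $f_1,\dots,f_r$, numbered so that the corresponding values $z_j$ at $x$ satisfy $z_1\ge\dots\ge z_r$.

\emph{Choice of $x'$ and $w$.}
Let $\lambda_j$ be a weight of $f_j$ which is $0$-close at $x$, and let $E_j\subset\fa$ be the common kernel of $\lambda_1,\dots,\lambda_{j-1}$. Let $i$ be the first index such that some weight $\lambda$ of $f_i$ is $K_i$-close at $x$ and differs from $\lambda_i$ on $E_i$. If there is none, put $i:=r+1$ and $x':=x$.

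If $i\le r$, take $y\in E_i$ with $|y|=2K_i/c$ and $\ip{\lambda_i-\lambda}y\ge2K_i$. By \eqref{eq: close},
\[
f_i(x+y)+f_i(x-y)\le2f_i(x)-K_i.
\]
Call $k$ a \emph{gap} if $k=r$ or $z_{k+1}\le8\beta z_k$, and let $m$ be the first gap with $m\ge i$. As all the $f_j$ are concave, one of the two points $x'=x\pm y$ satisfies
\begin{equation}\label{eq: gain}
\sum_{j=i}^mz_j\big(f_j(x')-f_j(x)\big)\le-\tfrac12K_iz_i.
\end{equation}
In both cases let $w$ be given by Lemma \ref{lem: bruhat} for the chamber at $x'$. Let $\mu_j$ be the weight that it assigns to $f_j$.

\emph{Proof of (2).}
Take $u\in\fa$ of bounded norm with $p_w(u)=-\sigma$. By \eqref{eq: close}, $f_j(x'+tu)\le R+O(1)-t$ for all $j$. So $x'+tu\in\Omega_{R-1}$ for a suitable constant $t$. This determines $K$, independently of $K'$.

\emph{Proof of (1).}
For $j<i$, the weight $\mu_j$ is $K_j$-close at $x$, since $\kappa+2L|x'-x|\le K_j$. So $\mu_j=\lambda_j$ on $E_j$. All the $\mu_j$ vanish on $u\in\fa\cap\ker p_w$, and induction on $j$ gives $u\in E_i$. Therefore \eqref{eq: close} yields $f_j(x'+u)\le f_j(x)+e_j$, where
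\[
e_j:=0\quad(j<i),\qquad e_j:=f_j(x')-f_j(x)+\kappa\quad(j\ge i).
\]
If $i=r+1$ we are done. Otherwise $|e_j|\le BK_i$, so the numbers $z_j':=e^{\eta e_j}z_j$ lie in $[z_j/2,2z_j]$. It suffices to verify \eqref{eq: Omega} for them.

For $k\ge m$, \eqref{eq: gain} and the gap at $m$ give
\[
\sum_{j\le k}z_je_j\le\big(-\tfrac12K_i+r\kappa+8r\beta BK_i\big)z_i\le-\tfrac18K_iz_i.
\]
Since $e^t\le1+t+t^2$ for $|t|\le1$, it follows that
\begin{equation}\label{eq: no loss}
\sum_{j\le k}(z_j'-z_j)\le\eta K_iz_i\big(-\tfrac18+\eta rB^2K_i\big)\le0\qquad(k\ge m).
\end{equation}

Let $T\subset\{1,\dots,r\}$ maximize $\sum_{j\in T}z_j'+\beta^{|T|}$, and put $k:=|T|$. If $k=0$, the maximum is $1$. Otherwise, compare $T$ with the sets obtained by removing or adding one index. This gives $z_j\ge\beta^{k-1}/4$ for $j\in T$ and $z_j\le2\beta^k$ for $j\notin T$. So $T=\{1,\dots,k\}$ and $k$ is a gap, whence $k<i$ or $k\ge m$. In the first case $z_j'=z_j$ on $T$, and in the second \eqref{eq: no loss} applies. Thus the maximum is at most $\sum_{j\in T}z_j+\beta^k\le1$.
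\end{proof}

\section{Construction of non-obvious trajectories}\label{sec: construction}

\begin{prop}\label{prop: construction}
If $C$ is not wide, then some trajectory of $\exp(C)$ diverges at a linear rate and is not obvious.
\end{prop}

The proof follows Khintchine's scheme, as developed in \cite{Dani,W1,T1,T2}. We run it with all the root groups whose roots lie outside $p_w(C)$.

\begin{proof}
Conjugating by a representative of $w$, we may assume that wideness fails at $w=1$. Put $\Phi_0:=\Phi\setminus p(C)$. Then $C\cap\ker p=\{0\}$, and there is $v\in C\setminus\{0\}$ with $p(v)\in\cone(\Phi_0)$.

\emph{Step 1: a uniform rate.}
For $a\in\ft$ let
\[
\phi(a):=\min_{\alpha\in\Phi_0}\max\big\{\ip{y\chi_i}a:y\in W_\QQ,\ 1\le i\le r,\ \ip{y\chi_i}\alpha\le0\big\}.
\]
The vectors $y\chi_i$ in the maximum generate the half-space $\{\ip\cdot\alpha\le0\}$ of $\fs$. So the maximum is positive unless $p(a)\in\RR_{\ge0}\alpha$. Hence $\phi(a)\ge\delta|a|$ on $C$, for some $\delta>0$.

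If $\ip{y\chi_i}\alpha\le0$, then the root space $\fg_\alpha$ annihilates $\bp_{yP_i}$. Using the vertices $q^{-1}yP_i$, we find for each $q\in\bG(\QQ)$ a number $b(q)\ge1$ such that
\begin{equation}\label{eq: uniform}
D\big(\exp(a)\exp(X)q\big)\ge\delta|a|-b(q)\qquad(a\in C,\ X\in\fg_\alpha,\ \alpha\in\Phi_0).
\end{equation}

\emph{Step 2: escaping one witness.}
Let $V$ be a $\QQ$-representation, and let $V^-$ be the space of vectors contracted to $0$ by $\exp(tv)$ as $t\to\infty$. We claim that for each non-zero $x\in V(\QQ)$ there are roots $\beta_1,\dots,\beta_k\in\Phi_0$ such that the polynomial map
\begin{equation}\label{eq: polynomial}
(X_1,\dots,X_k)\mapsto\exp(X_k)\cdots\exp(X_1)x\bmod V^-,\qquad X_j\in\fg_{\beta_j},
\end{equation}
is not zero.

Otherwise all these vectors span a rational subspace of $V^-$ which is invariant under $\fg_\alpha$, $\alpha\in\Phi_0$. Its top exterior power contains a non-zero rational vector that is annihilated by these $\fg_\alpha$ and contracted by $\exp(tv)$. A non-zero $\fs$-weight component $x_1$ of this vector has the same properties. By $\mathfrak{sl}_2$-theory its weight is non-negative on $\Phi_0$, and hence on $p(v)$. So $x_1$ is also contracted by $\exp(tv')$, where $v':=v-p(v)$. But $H_{\tau_0}(\exp(tv'))$ is constant, so $\pi(\exp(tv'))$ stays in a compact set by Lemma \ref{lem: retraction}. This contradicts the discreteness of $\Gamma x_1\cup\{0\}$.

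\emph{Step 3: the construction.}
There are countably many pairs $(V,x)$ as above, up to isomorphism. Each defines a closed set $Y=\{h\in G:hx\in V^-\}$. We choose points $q_0=1$ and $q_{n+1}=\exp(X_n)q_n$, with $X_n$ a rational vector in some $\fg_\alpha$, $\alpha\in\Phi_0$. We also choose increasing numbers $R_n\ge n\,b(q_n)$, and nested compact neighborhoods $U_n$ of $q_n$ such that
\[
|D(\exp(a)h)-D(\exp(a)q_n)|\le1\qquad(h\in U_n,\ |a|\le R_n).
\]
The only restriction on $X_n$ is that $q_{n+1}$ lie in the interior of $U_n$.

We treat the sets $Y$ in turn. Given $q_n$ and $Y$, apply Step 2 to $q_nx$. Fix the variables of \eqref{eq: polynomial} one at a time, each rational and as small as required, so that the polynomial in the remaining variables stays non-zero. Then $q_{n+k}\notin Y$, and we take $U_{n+k}$ disjoint from $Y$.

Let $g\in\bigcap_nU_n$. It lies in no set $Y$, so $\|\exp(tv)gx\|$ is bounded away from $0$ for $t\ge0$, for every non-zero rational $x$. Thus the trajectory is not obvious. For $a\in C$ with $R_n\le|a|\le R_{n+1}$, \eqref{eq: uniform} gives
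\[
D(\exp(a)g)\ge D(\exp(a)q_{n+1})-1\ge(\delta-1/n)|a|-1.
\]
So it diverges at a linear rate.
\end{proof}

\section{Proofs of Theorems \ref{thm: classification} and \ref{thm: linear}}\label{sec: proofs}

Proposition \ref{prop: construction} shows that wideness is necessary in both theorems. Now let $C$ be wide, let $\exp(C)\pi(g)$ diverge, and let $v\in C\setminus\{0\}$. By Lemma \ref{lem: unstable} we have to show that $v$ is unstable.

\begin{proof}[Proof of Theorem \ref{thm: linear}]
Apply Proposition \ref{prop: linear} to the cone of Lemma \ref{lem: reduction}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classification}(a)]
Take $C_1$ from Lemma \ref{lem: reduction}(2). Its trajectory diverges at a linear rate by Proposition \ref{prop: rate}, so Proposition \ref{prop: linear} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classification}(b)]
Here $\fs=\ft$ and $W=W_\QQ$. Since $v\notin\cone(\Phi\setminus C)$, there is $s\in\ft$ with $\ip sv>0$ which is non-positive on $\Phi\setminus C$. Then
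\[
E:=\cone\{\alpha\in\Phi:\ip\alpha s>0\}\subset C.
\]
A vector $\lambda$ that is non-negative on $E$ lies in a closed Weyl chamber containing $s$, so $\ip\lambda{s-ws}\ge0$ for all $w$. Hence $s-\conv(Ws)\subset E$. Let $s^+=\sum m_i\chi_i$, with $m_i\ge0$, be the dominant conjugate of $s$.

Let $t>0$. The constants below do not depend on $t$. Finitely many Siegel sets cover $G/\Gamma$ \cite[\S\S13, 15]{Borel}. So there are a chamber $\tau=\{Q_1,\dots,Q_r\}$, numbered by type, and a dominant $H\in\ft$ with $f_{Q_i}(ts)=\ip{\chi_i}H+O(1)$. Since $\Psi_{Q_i}\subset\conv(W\chi_i)$, we also have $f_{Q_i}(ts)\le D(0)+t\ip{\chi_i}{s^+}$. It follows that $H$ lies within a bounded distance of $\conv(Wts)$.

Take $w$ from Lemma \ref{lem: bruhat} for $\tau$ at $ts$, and put $a_t:=ts-wH$. Then
\[
f_{Q_i}(ts)-\ip{\chi_i}H\le f_{Q_i}(a_t)\le f_{Q_i}(ts)-\ip{\chi_i}H+\kappa.
\]
The first inequality holds because $H$ is dominant, and the second is \eqref{eq: close}. So all $f_{Q_i}(a_t)$ are bounded, and $D(a_t)$ is bounded above by Lemma \ref{lem: retraction}. Since $a_t$ lies within a bounded distance of $E\subset C$, divergence implies that $a_t$ is bounded.

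Consequently $H=ts^++O(1)$ and $f_{Q_i}(0)=O(1)$. The second estimate confines $\tau$ to a finite set, so one chamber occurs for arbitrarily large $t$. For this chamber the first estimate gives $\ip\lambda s\ge\ip{\chi_i}{s^+}$ for all $\lambda\in\Psi_{Q_i}$. Let $\lambda_i\in\Psi_{Q_i}$ minimize $\ip\lambda v$, and put $\nu:=\sum m_i\lambda_i$. Then $\ip\nu s\ge|s|^2$. Also $|\nu|\le|s|$, because $\ip{\lambda_i}{\lambda_j}\le\ip{\chi_i}{\chi_j}$. So $\nu=s$. Hence $\ip{\lambda_i}v>0$ for some $i$, and $v$ is unstable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classification}(c)]
By Lemma \ref{lem: reduction}(1) we may assume that $C$ is pointed. Suppose that $v$ is not unstable. Give each recurrent vertex a label $\lambda_P\in\Psi_P$ with $\ip{\lambda_P}v\le0$. For any other vertex choose $\lambda_P$ among the weights that are $\kappa$-close at $0$, and if possible so that $\lambda_P$ alone does not cover $C$.

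We apply Lemma \ref{lem: persistence} to $\bar f_P=f_P(t\theta)$. As in \S\ref{sec: half}, condition (i) holds when $t_0$ is large. Since $r\le2$, condition (ii) can fail only at a chamber with two labels that each cover $C$. Neither of its vertices is then recurrent, so each of their $\kappa$-close weights at $0$ covers $C$. By Lemma \ref{lem: bruhat}, there is $w$ such that $w\chi_1$ and $w\chi_2$ each cover $C$. By Lemma \ref{lem: smallest} the empty family covers $C$, which is absurd.

Letting $t_1\to\infty$ as in \S\ref{sec: half}, we obtain a simplex of recurrent vertices whose labels cover $C$. None of these labels is positive on $v$, a contradiction.
\end{proof}

\section{Example \ref{ex: apartment}}\label{sec: example}

Let $\KK=\QQ(\sqrt2)$ and let $\bG$ be the restriction of scalars of $\SL_3$ from $\KK$, so that $G=\SL_3(\RR)^2$ and $r=2$. The vertices correspond to the points and lines of the projective plane over $\KK$. Those containing a given maximal $\QQ$-split torus are the corners and sides of a triangle.

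Represent a vertex $P$ by $x$ in $\KK^3$ or $\bigwedge^2\KK^3$, with Galois conjugate $x'$. Then $\|\varrho(h_1,h_2)\bp_P\|$ is comparable to $(\|h_1x\|\,\|h_2x'\|)^3$. Indeed, both transform by the same character of $P$, and $G/P$ is compact. Let
\[
\fa:=\big\{\big(s\diag(-2,1,1),\ t\diag(-1,0,1)\big):s,t\in\RR\big\},\qquad g:=(1,g_2),
\]
where $g_2\in\SL_3(\QQ)$ is such that neither $g_2$ nor $g_2^{-1}$ has a zero entry. Let $b_1,b_2,b_3$ be the columns of $g_2^{-1}$, and define the points and lines
\[
o=[e_1],\quad q_+=[b_1],\quad q_-=[b_3],\qquad l=[e_2\wedge e_3],\quad m_+=[b_1\wedge b_2],\quad m_-=[b_2\wedge b_3].
\]
The condition on $g_2$ gives $o\notin m_\pm$, $q_\pm\notin l$, $oq_+\ne oq_-$ and $l\cap m_+\ne l\cap m_-$.

Up to a positive factor, the asymptotic slope of $f_P$ in the direction $(s,t)$ is $|s|\phi_1(P)+|t|\phi_2(P)$, with the following values.
\begin{itemize}
\item For $s>0$, $\phi_1$ is $2$ at $o$ and $-1$ at other points. It is $1$ at lines through $o$ and $-2$ at other lines.
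\item For $s<0$, $\phi_1$ is $2$ at $l$ and $-1$ at other lines. It is $1$ at points of $l$ and $-2$ at other points.
\item For $\pm t>0$, $\phi_2$ is $1$ at $q_\pm$ and $m_\pm$. It is $0$ at the other points of $m_\pm$ and the other lines through $q_\pm$, and $-1$ elsewhere.
\end{itemize}
Every non-zero direction is unstable: use the lines $oq_\pm$ when $s>0$, the points $l\cap m_\pm$ when $s<0$, and the points $q_\pm$ when $s=0$. By Lemma \ref{lem: unstable}, the orbit $\exp(\fa)\pi(g)$ diverges.

Suppose that a triangle witnesses the divergence. Then in every direction one of its corners or sides has positive slope. The vertices of positive slope in some directions are as follows:
\[
\begin{array}{c|c|c|c|c}
(1,\pm1)&(1,\pm2)&(-1,\pm1)&(-1,\pm2)&(0,1)\\\hline
o,\ oq_\pm&q_\pm,\ oq_\pm&l,\ l\cap m_\pm&m_\pm,\ l\cap m_\pm&q_+,\ m_+
\end{array}
\]
The line through two corners is a side. So the first two columns show that $oq_+$ and $oq_-$ are sides, and $o$ is a corner. Dually, the next two show that $l\cap m_+$ and $l\cap m_-$ are corners, and $l$ is the side opposite to $o$. Hence every corner is $o$ or lies on $l$, and every side is $l$ or passes through $o$. So $q_+$ is not a corner and $m_+$ is not a side, contradicting the last column.

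\end{document}
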